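\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}[subsection]{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Ch}{\mathcal C}
\newcommand{\HH}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\varnothing}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ori}{or}

\begin{document}

\title[Moduli of empty real Enriques surfaces]{Topology of the moduli spaces of empty real Enriques surfaces and Enriques-Einstein-Hitchin 4-manifolds}
\author{Claude}
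\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of N.~Hitchin \cite{Hi}, a nonflat closed oriented Einstein $4$-manifold with $|\sigma|=\frac23\chi$ is covered by a Ricci-flat $K3$-surface, and the covering has degree $1$, $2$, or $4$. In degree $4$ the deck group is $\Z/2\times\Z/2$, and the manifold is the orbit space of an \emph{empty real Enriques surface}, that is, of a free antiholomorphic involution of an Enriques surface. These are the \emph{Enriques-Einstein-Hitchin manifolds} of A.~Degtyarev and V.~Kharlamov, who showed in \cite{DK} that empty real Enriques surfaces form a single deformation class.

Thus two spaces are connected. One is the space $\E$ of isomorphism classes of empty real Enriques surfaces, with the quotient topology coming from the real local universal deformations. The other is the space $\M$ of isometry classes of Enriques-Einstein-Hitchin manifolds of volume one, with the quotient of the $C^\infty$-topology. Their dimensions are $10$ and $15$. We have found no computation of any of their homotopy or homology groups in positive degree. Here we show that {\sl the first space is contractible, while the second becomes a wedge of five spheres once $6$ is inverted.}

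\begin{maintheorem}\label{main}\leavevmode
\begin{enumerate}
\item The moduli space $\E$ of empty real Enriques surfaces is contractible.
\item The moduli space $\M$ of Enriques-Einstein-Hitchin manifolds is simply connected, and there is a map
\[
S^8\vee S^8\vee S^8\vee S^8\vee S^9\longrightarrow\M
\]
inducing an isomorphism in homology with coefficients in $\Z[\frac16]$. In particular, the Poincar\'e polynomial of $\M$ is $1+4t^8+t^9$.
\item One has $H^3(\M;\Z/3)\ne0$. Hence $\M$ itself is not homotopy equivalent to this wedge.
\end{enumerate}
\end{maintheorem}

In \cite{DK} the two moduli spaces are described as homotopy equivalent. For the coarse spaces defined above, the theorem shows that they are not. This has no effect on the deformation theorem of \cite{DK}, which we use.

The components of the moduli space of all real Enriques surfaces are enumerated in \cite{DIK}, and the monodromy action on the components of a nonempty real part is studied in \cite{Er}. For the period approach to Ricci-flat metrics on quotients of $K3$-surfaces see Itoh \cite{It} and Teh \cite{Te}. The closest results on fundamental groups concern the other two degrees in Hitchin's theorem. Degen \cite{De} proved simple connectivity for $K3$-surfaces, orbifold metrics included, and Wei \cite{We} proved it for smooth metrics on Enriques surfaces. Like Wei, we apply Armstrong's theorem \cite{Ar} to the universal covering of the period space.

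Our proof rests on the observation that the codimension two part of the discriminant consists of faces of a tiling by copies of $P^3$, where $P$ is the right-angled hyperbolic $5$-polytope with $16$ facets (see \cite{PV}). The homology can then be split according to the characters of a finite abelian group. This splitting is the one used for real toric spaces by Suciu and Trevisan \cite{ST}, Choi and Park \cite{CP} and, equivariantly, Cho, Choi, and Kaji \cite{CCK}.

\section{Preliminaries}

This section collects the known results that we need and describes the polytope $P$.

\subsection{$K3$-surfaces}\label{k3}
We reverse the sign of the intersection form. Thus the $K3$-lattice has signature $(19,3)$, \emph{roots} are vectors of square $2$, and period planes are negative definite. We use the following facts.

(a) The self-dual harmonic forms of a Ricci-flat $K3$-surface $X$ span a canonically oriented negative $3$-plane in $H^2(X;\R)$ which is orthogonal to no root, and every negative $3$-plane orthogonal to no root occurs. For two such manifolds of equal volume, a lattice isometry matching the oriented planes is induced by a unique Riemannian isometry. The period map identifies the local space of deformations of fixed volume with an open set of $3$-planes. See \cite[Ch.~12]{Be} and \cite[\S2]{FL}.

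(b) The period map of complex $K3$-surfaces is a local isomorphism. The K\"ahler cone is a chamber of the group generated by reflections in the roots orthogonal to the period, and each K\"ahler class contains a unique Ricci-flat metric. A Hodge isometry matching the K\"ahler cones is induced by a unique isomorphism. See \cite[Ch.~VIII]{BHPV}.

(c) An antisymplectic holomorphic involution is free if and only if its invariant lattice is the even unimodular lattice of signature $(9,1)$ with the form doubled \cite{N2}. A symplectic automorphism of order $3$ has exactly six fixed points \cite{N1}.

\subsection{The lattice $D_4$}\label{d4}
Let $D$ be the positive root lattice $D_4$, and let $N=D\oplus(\Z n+\Z n')$ with $n^2=n'^2=0$ and $n\cdot n'=-1$. Put $F=N^*/N=D^*/D\cong(\Z/2)^2$ and write $[z]\in F$ for the class of $z\in N^*$. The square $z^2$ is an integer, and it is odd exactly when $[z]\ne0$. The formula $\la[z],[w]\ra=2z\cdot w\bmod2$ defines a symplectic form on $F$.

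Fix unit vectors $s_1,s_2\in D^*$ with $s_1\cdot s_2=-\frac12$. The \emph{colour} of $z\in N$ is the element $c(z)\in F$ such that $\la c(z),[s_a]\ra=z\cdot s_a\bmod2$ for $a=1,2$. It is additive, and $c(2w)=[w]$ for $w\in N^*$. A two-element subset of $F$ is called a \emph{pair}. Two pairs are \emph{parallel} if their elements have the same sum.

The following properties are read off from the usual coordinates on $D_4$.

(D1) The $24$ roots form three \emph{frames} $\Phi,\Phi',\Phi''$, according to their classes in $D/2D^*$. Each frame consists of four orthogonal roots, one of each colour, and their negatives. We write $\Phi=\{\pm\eps_c\}$ and $\Phi'=\{\pm\eps'_c\}$, $c\in F$. The roots of $\Phi'\cup\Phi''$ are the vectors $\frac12\sum\pm\eps_c$, and the frame is determined by the parity of the number of minus signs. The roots $\eps_0,\eps'_0$ are orthogonal to $s_1,s_2$; we choose them so that $\eps_0\cdot\eps_0'=1$.

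(D2) The group $R\subset O(D)$ preserving each frame has order $192$ and index $6$. It acts on each frame by all permutations and even sign changes. If $w\in R$ acts on $F$ by $\theta\in\GL(F)\cong S_3$, then $\det w=\sgn\theta$, and $w$ acts on the colours of the three frames by
\[
c\mapsto\theta c+\tau,\qquad c\mapsto\theta c+\tau',\qquad c\mapsto\theta c+\tau+\tau'
\]
for some $\tau,\tau'\in F$. This identifies $R/\{\pm1\}$ with $F^2\rtimes\GL(F)$.

(D3) If $\theta=1$ and $\tau=0$, then $\pm w$ takes each $\eps_c$ to $(-1)^{\la\tau',c\ra}\eps_c$. The same holds with $\Phi$ and $\Phi'$ interchanged.

(D4) For $d\in F\smallsetminus0$, the eight unit vectors of class $d$ can be written both as $\frac12(\pm\eps_c\pm\eps_{c+d})$ and as $\frac12(\pm\eps'_c\pm\eps'_{c+d})$. The reflections in them generate the subgroup $R_d\cong(\Z/2)^4$ defined by $\theta d=d$ and $\tau,\tau'\in\{0,d\}$.

We let $R$, including $-1\in R$, act on $N$ fixing $n$ and $n'$. Let $\omega\in R$ be the product of the reflections in $s_1$ and $s_2$; it has order $3$ and $\tau=\tau'=0$. Let $\iota\in O(N)$ be the reflection in $\eps_0-\eps'_0$ followed by the transposition of $n$ and $n'$. It interchanges $\Phi$ and $\Phi'$ and preserves colours.

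\subsection{A right-angled polytope}\label{poly}
Let $H$ be the hyperbolic $5$-space of negative lines in $N\otimes\R$, and let $O^+(N)$ be the group of isometries of $N$ preserving the negative cone that contains $n+n'$. Put $v_\eps=\eps+n$ for $\eps\in\Phi$ and $v_\eps=\eps+n'$ for $\eps\in\Phi'$. The product of two distinct vectors $v_\eps$ is $0$ or $-2$. Hence the inequalities $z\cdot v_\eps\le0$ define a right-angled polytope $P\subset H$. Let $W$ be its reflection group.

We label the facets by $\Phi\cup\Phi'$. Two facets of the same frame are adjacent if their colours differ, and $\eps\in\Phi$ is adjacent to $\eps'\in\Phi'$ if $\eps\cdot\eps'=1$. The faces of $P$ correspond to the sets $\sigma$ of pairwise adjacent facets, which we call \emph{simplices}. The \emph{centre} $n+n'+\frac12\sum_{\eps\in\sigma}v_\eps$ is an interior point of the face $\sigma$.

For $x\in D\otimes\R$ put $m(x)=\max_{\eps\in\Phi}x\cdot\eps$ and $m'(x)=\max_{\eps\in\Phi'}x\cdot\eps$. The closed cone defining $P$ consists of the vectors $x+pn+p'n'$ with
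\begin{equation}\label{cone}
\alpha:=p'-m(x)\ge0,\qquad\alpha':=p-m'(x)\ge0.
\end{equation}
If $x_1\ge\dots\ge x_4$ are the absolute values of the coordinates of $x$ in the basis $\eps_c/\sqrt2$, then $2mm'=2x_1(x_1+x_2+x_3\pm x_4)\ge x^2$. Equality holds only for multiples of roots of $\Phi''$. Thus $P$ is a compact projective polytope with ten ideal vertices removed: $n$, $n'$, and $\eps''+n+n'$ for $\eps''\in\Phi''$. To the last ones we assign the colours $c(\eps'')$.

\begin{lemma}\label{faces}
Let $I,J\subset F$ be nonempty. A simplex with colours $I$ in $\Phi$ and $J$ in $\Phi'$ exists if and only if $|I|=1$, or $|J|=1$, or $I,J$ are parallel pairs. It is unique up to $-1\in R$. The corresponding face has one ideal vertex of each colour in $F\smallsetminus(I+J)$, and no others.
\end{lemma}

\begin{proof}
A facet has exactly one neighbour of each colour in the other frame. This gives uniqueness, and existence when $|I|=1$ or $|J|=1$. By (D4), two orthogonal roots of one frame have exactly two common neighbours in the other frame, namely the two roots with the same sum; their colours form a parallel pair. Both parallel pairs occur, by (D2).

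The facets through $\eps''+n+n'$ are the four roots $\eps\in\Phi$ with $\eps\cdot\eps''=1$ and the four roots $\eps''-\eps\in\Phi'$. Among them only $\eps$ and $\eps''-\eps$ are nonadjacent. So this vertex lies on a face with colours $I,J$ if and only if $c(\eps'')\notin I+J$.
\end{proof}

Let $u,u'\in N/2N^*$ be the classes of the $v_\eps$ with $\eps\in\Phi$ and $\eps\in\Phi'$, respectively. Any two roots in these classes have even product. Therefore $W$ preserves each such root modulo $2N$, and so preserves its class and its colour.

\begin{lemma}\label{mirrors}
Every root of $N$ of class $u$ or $u'$ is $W$-equivalent to some $v_\eps$. The subgroup of $O^+(N)$ fixing $u$ and $u'$ is $W\rtimes R$.
\end{lemma}

\begin{proof}
Let $v=x+pn+p'n'$ be such a root. The height $h=p+p'$ is odd, and we may assume that $h>0$. Since $x\ne0$, we have $pp'=\frac12x^2-1\ge0$, so $p,p'\ge0$. If $h=1$, then $v$ is one of the $v_\eps$. Let $h>1$. As $v^2>0$, the vector $v$ is outside the cone \eqref{cone}, and $r=v\cdot v_\eps>0$ for some $\eps$. Moreover, $r\le x\cdot\eps\le\sqrt{4+h^2}<2h$. The reflection in $v_\eps$ changes the height to $h-r$, and we conclude by induction on $|h|$.

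An isometry fixing $u$ and $u'$ therefore permutes the mirrors of $W$, and modulo $W$ it preserves $P$. It then preserves both families of eight vectors $v_\eps$, and hence their sums $8n$ and $8n'$. So it lies in $R$.
\end{proof}

For $z=x+\mu n+\mu'n'\in N^*$ put $\lambda=z\cdot v_{\eps_0}$ and $\lambda'=z\cdot v_{\eps'_0}$. The class $[z]$ and the residues of $\lambda,\lambda',\mu,\mu'$ modulo $2$ are coordinates on $N^*/2N^*$. On $N/2N^*$ the quadratic form $q=\frac12z^2\bmod2$ is
\begin{equation}\label{q}
q=\mu(1+\lambda)+\mu'(1+\lambda')+\lambda+\lambda'+\lambda\lambda'.
\end{equation}
An element of $R$ fixes $\mu,\mu'$ and acts by
\begin{equation}\label{actR}
[z]\mapsto\theta[z],\qquad\lambda\mapsto\lambda+\la\tau,\theta[z]\ra,\qquad\lambda'\mapsto\lambda'+\la\tau',\theta[z]\ra.
\end{equation}
The reflection in a root of class $u$ and colour $c$ changes only $\mu$, by
\begin{equation}\label{actW}
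\mu\mapsto\mu+\lambda+\la c,[z]\ra,
\end{equation}
and similarly for the class $u'$.

\section{Models}

\subsection{The equivariant $K3$-lattice}\label{lattice}
Let $N_0=D$, and let $N_1,N_2,N_3$ be copies of $N$. The indices $1,2,3$ are read cyclically, and $\{i,j,k\}=\{1,2,3\}$. In the factor $N_i$, the unprimed objects ($\Phi$, $u$, $\lambda$, $\mu$) are said to be of \emph{type} $i+1$, and the primed ones of type $i-1$. We write $u_{ij},\lambda_{ij},\mu_{ij}$ for the objects of type $j$ in $N_i$. Thus type $j$ is shared by the factors $i$ and $k$.

Define $C\subset\bigoplus_{i=1}^3N_i^*/2N_i^*$ by the conditions
\begin{equation}\label{code}
[z_1]=[z_2]=[z_3],\qquad\lambda_{ij}=\lambda_{kj}=:y_j,\qquad\mu_{ij}+\mu_{kj}+y_{j+1}=y_0,
\end{equation}
where $y_0\in\Z/2$ is arbitrary but independent of $j$. The subspace $C_0\subset C$ given by $[z_i]=0$ has dimension $7$. By \eqref{q}, on $C_0$ one has
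\[
q(z_1)+q(z_2)+q(z_3)=y_0+y+y_0y,\qquad y=y_1+y_2+y_3.
\]
The right hand side is $q(y_0\eps_0+y\eps_0')$. Hence $\sum_{i=0}^3q(z_i)$ vanishes on the graph
\[
L=\{(y_0\eps_0+y\eps'_0,z_1,z_2,z_3):(z_1,z_2,z_3)\in C_0\}\subset\textstyle\bigoplus_{i=0}^3N_i/2N_i^*.
\]
It is immediate from \eqref{code} that $L$ has no nonzero element supported in the factors $0$ and $i$, and exactly one supported in the factors $i$ and $k$, namely $u_{ij}+u_{kj}$.

Put $V_i=N_i\otimes\R$, equip $\bigoplus_{i=0}^3V_i$ with the form $\frac12\sum z_i^2$, and let
\begin{gather*}
\Lambda_0=\bigl\{z\in\textstyle\bigoplus N_i:(z_i\bmod2N_i^*)\in L,\ \sum c(z_i)=0\bigr\},\\
\Lambda=\Lambda_0+\Z(s_1,s_1,s_1,s_1)+\Z(s_2,s_2,s_2,s_2).
\end{gather*}
Let $a_i$ be $+1$ on $V_0\oplus V_i$ and $-1$ on $V_j\oplus V_k$, and put $G=\{1,a_1,a_2,a_3\}$.

\begin{lemma}\label{K3lattice}
The lattice $\Lambda$ is a $G$-invariant $K3$-lattice, and $\Lambda\cap V_i=2N_i$. The invariant lattice of each $a_i$ is the one in \ref{k3}\textup{(c)}.
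\end{lemma}

\begin{proof}
The conditions defining $\Lambda_0$ make $\Lambda$ integral and even. In the chosen form $\bigoplus N_i$ has determinant $\pm2^{-14}$. The index of $\Lambda_0$ is $2^7\cdot2^2$ in $\bigoplus N_i$ and $2^2$ in $\Lambda$. So $\Lambda$ is unimodular, and its signature is $(19,3)$. Next,
\begin{equation}\label{kernel}
\Lambda\cap\textstyle\bigoplus2N_i^*=\{2w:\sum[w_i]=0\}.
\end{equation}
The four components of any $z\in\Lambda$ have the same class $[z]\in F$, so $z-a_iz\in\Lambda$. By \eqref{kernel} and the property of $L$ noted above, $\Lambda\cap(V_0\oplus V_i)=\{(2w_0,2w_i):[w_0]=[w_i]\}$. This is an even unimodular extension of $D\oplus N$ with the form doubled, and it meets $V_i$ in $2N_i$.
\end{proof}

\subsection{Period spaces}\label{periods}
The $G$-invariant negative $3$-planes form the product $\HH=H_1\times H_2\times H_3$ of three copies of $H$. A \emph{wall} is a nonempty subset of $\HH$ consisting of the planes orthogonal to a given root of $\Lambda$. The family of walls is locally finite.

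\begin{lemma}\label{walls}
There are two kinds of walls.
\begin{enumerate}
\item Products $v_i^\perp\times v_k^\perp\times H_j$, where $v_i\in N_i$ and $v_k\in N_k$ are any roots of classes $u_{ij}$, $u_{kj}$ and of equal colour. We say that such a wall has type $j$.
\item Certain products $w_1^\perp\times w_2^\perp\times w_3^\perp$, where $w_i\in N_i^*$ are unit vectors of the same class in $F$.
\end{enumerate}
In the second case the product of the three reflections in the $w_i$ is induced by an isometry of $\Lambda$ commuting with $G$.
\end{lemma}

\begin{proof}
If a root $z$ defines a wall, each nonzero $z_i$ has positive square, and $\sum z_i^2=4$. If $[z]\ne0$, then all $z_i^2=1$. The four roots in $Gz$ are then orthogonal, and the product of the reflections in them is the required isometry. If $[z]=0$, at most two components are nonzero. As the invariant lattices contain no roots, $z=v_i+v_k$ with $v_i^2=v_k^2=2$. Such a vector has nonzero image in $\bigoplus N_i/2N_i^*$, so it lies in $\Lambda_0$ exactly under the conditions of~(1).
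\end{proof}

Denote by $\Omega'\subset\HH$ the complement of the walls of the first kind, and by $\Omega\subset\Omega'$ the complement of all walls. The projection of $\Omega$ to $H_1\times H_2$ is the complement $\Omega_{12}$ of the walls of the first kind and type $3$. Let $\Gamma$ be the group of isometries of $\HH$ induced by the normalizer of $G$ in $O(\Lambda)$. Let $\Gamma_{12}$ be the group induced on $H_1\times H_2$ by those elements of the normalizer that commute with $a_3$.

\begin{proposition}\label{torelli}
There are homeomorphisms $\M\cong\Omega/\Gamma$ and $\E\cong\Omega_{12}/\Gamma_{12}$.
\end{proposition}

\begin{proof}
By \ref{k3}(a), a point of $\Omega$ gives a Ricci-flat $K3$-surface with an isometric action of $G$. Each $a_i$ is holomorphic and antisymplectic for one of the parallel complex structures, and it is free by \ref{K3lattice} and \ref{k3}(c). We obtain a point of $\M$ and, on making $a_3$ holomorphic, a point of $\E$.

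By \cite{DK}, the covering $K3$-surface of \emph{every} empty real Enriques surface therefore has a marking by $\Lambda$ which takes the lifted group to $G$ and the Enriques involution to $a_3$. By \cite{Hi}, this also provides markings for all points of $\M$. Since $-1\in O(\Lambda)$ reverses the orientation of $3$-planes, \ref{k3}(a) shows that the period map $\M\to\Omega/\Gamma$ is bijective.

For a marked real surface, the real and imaginary parts of a suitably normalized holomorphic form span lines in $V_1$ and $V_2$. A $G$-invariant Ricci-flat K\"ahler metric shows that this pair of lines is in $\Omega_{12}$. So we have a surjection $\E\to\Omega_{12}/\Gamma_{12}$. Suppose that two marked surfaces give the same pair of lines. Changing one marking by $a_1$ and $-1$ if necessary, we may assume that they have the same period and that their K\"ahler cones are chambers of the same cone. Both chambers are invariant under $-a_1$ and $-a_2$. Hence the unique element of the Weyl group taking one to the other commutes with $G$. By \ref{k3}(b) the two real surfaces are isomorphic.

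Both bijections are homeomorphisms by the local Torelli theorems, restricted to the $G$-fixed parts of the local deformation spaces.
\end{proof}

\subsection{The group $\Gamma$}\label{group}

\begin{lemma}\label{stab}
The group $\Gamma$ is the stabilizer of $C$ in $O^+(N)^3\rtimes S_3$.
\end{lemma}

\begin{proof}
The normalizer of $G$ permutes the lattices $2N_1,2N_2,2N_3$. The image $\bar\Lambda$ of $\Lambda$ in $\bigoplus_{i=0}^3N_i^*/2N_i^*$ projects isomorphically onto $C$. This gives one inclusion.

Conversely, let $g$ preserve $C$. The space $\bar\Lambda$ is the graph of a surjection $C\to D^*/2D^*$. Its kernel $\{y_0=y=0\}\subset C_0$ is the radical of the bilinear form on $C_0$. Thus $g$ induces an automorphism of $D^*/2D^*$ preserving $D/2D^*$. There are $576$ such automorphisms, and the group $O(D)/\{\pm1\}$, of order $576$, acts faithfully on $D^*/2D^*$. Hence $(g_0,g)$ preserves $\bar\Lambda$ for some $g_0\in O(D)$. It also preserves \eqref{kernel}. Therefore
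\[
(g_0,g)\Lambda=\bigl\{z+2w:z\in\Lambda,\ w\in\textstyle\bigoplus N_i^*,\ \sum[w_i]=f(z)\bigr\}
\]
for a linear map $f\colon\bar\Lambda\to F$. This lattice is even, which means that $\la[z],f(z)\ra=0$ for all $z$. By polarization, $f$ vanishes when $[z]=0$. So $f$ comes from an endomorphism of $F$ preserving every line, that is, $f=0$ or $f(z)=[z]$. Accordingly, $(g_0,g)$ or $(-g_0,g)$ preserves $\Lambda$.
\end{proof}

Let $B_0\subset R^3$ consist of the triples with a common $\theta$ such that, for each $j$, the factors $i$ and $k$ act on the colours of type $j$ by the same map $c\mapsto\theta c+\tau_j$. Then $B_0/\{\pm1\}^3=F^3\rtimes\GL(F)$. From now on, $\rho\in S_3$ acts by permuting the factors and, if $\rho$ is odd, applying $\iota$ to each of them. It takes type $j$ to type $\rho(j)$ and preserves colours. The group $B=B_0\rtimes S_3$ acts on $P^3$.

Define $\psi\colon W^3\to(\Z/2\oplus F)^3$ by sending a reflection of type $j$ and colour $c$ to $(1,c)$ in the $j$-th summand. Let $Q$ be the quotient of $(\Z/2\oplus F)^3$ by the diagonal copy of $F$, and let $\bar\psi\colon W^3\to Q$ be the induced map. For $b=b_0\rho\in B$ let $\eta(b)\in Q$ have the components
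\[
\eta(b)_j=(0,\tau_{j+1})\ \text{ if $\rho$ is even},\qquad\eta(b)_j=(1,\tau_{j-1})\ \text{ if $\rho$ is odd}.
\]

\begin{theorem}\label{Gamma}
One has $\Gamma=\{pb\in W^3\rtimes B:\bar\psi(p)=\eta(b)\}$.
\end{theorem}

\begin{proof}
An element of $\Gamma$ that does not permute the factors fixes all $u_{ij}$, by \ref{walls}. By \ref{mirrors} it has the form $pb$ with $p\in W^3$ and $b\in R^3$. By \eqref{actR} and \eqref{actW}, the image of $C$ under such an element satisfies the first two conditions in \eqref{code} if and only if $b\in B_0$. Write $\psi(p)_j=(\nu_j,\kappa_j)$. The left hand side of the third condition becomes
\[
y_0+\nu_j\tilde y_j+\la\kappa_j+\tau_{j+1},\theta[z]\ra,
\]
where $\tilde y_j$ is the new value of $y_j$. This is independent of $j$ on all of $C$ if and only if all $\nu_j=0$ and $\kappa_j+\tau_{j+1}$ is independent of $j$, that is, $\bar\psi(p)=\eta(b)$.

Even permutations preserve $C$. An odd permutation $\rho$ replaces $y_{j+1}$ by $y_{j-1}$ in \eqref{code}. If $\psi(p_0)_j=(1,0)$ for all $j$, then $p_0$ adds $y_j$ to $\mu_{ij}+\mu_{kj}$, so $p_0\rho$ preserves $C$. Multiplying $p_0\rho$ on the left by the elements already found gives the components $(1,\tau_j+\tau_{j+1})$. These agree with $(1,\tau_{j-1})$ modulo the diagonal.
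\end{proof}

\subsection{The nerve}\label{nerve}
By \ref{mirrors} and \ref{walls}, the space $\Omega'$ is invariant under $W^3\rtimes B$. Its fundamental domain $P^\circ=P^3\cap\Omega'$ is obtained from $P^3$ by removing the intersections of two facets with the same type and colour. Let $K$ be the nerve of the $48$ facets of $P^\circ$. A simplex of $K$ is a triple $(\sigma_1,\sigma_2,\sigma_3)$ of simplices of the factors in which no combination of type and colour is repeated.

In the barycentric subdivision of the closure of $P^3$, the set $P^\circ$ is the complement of a full subcomplex. So it has a canonical deformation retraction onto the subcomplex spanned by the remaining vertices. This \emph{core} is the cone over the barycentric subdivision of $K$. The retraction is $B$-equivariant and keeps each facet in itself, so it extends equivariantly to $\Omega'$. The translates of the core form a cubical complex, with one $W^3$-orbit of $|\sigma|$-cubes for each $\sigma\in K$, the empty simplex included (cf.\ \cite{Da}). The same construction applies to $\Omega_{12}$.

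\section{Homology of the space of metrics}

Throughout this section the coefficient ring is $\kk=\Z[\frac16]$. The orders of all finite subgroups of $W^3\rtimes B$ are invertible in $\kk$.

\subsection{Splitting by characters}

\begin{lemma}\label{second}
One has $H_*(\Omega/\Gamma)\cong H_*(\Omega'/\Gamma)$.
\end{lemma}

\begin{proof}
By Poincar\'e duality, the homology of either orbifold is $H_c^{15-*}$ with coefficients in the sheaf of invariant sections of the orientation sheaf. The stalk of this sheaf is zero at any point whose stabilizer reverses the orientation. By the last statement of \ref{walls}, this is so at every point of the closed subset $(\Omega'\smallsetminus\Omega)/\Gamma$.
\end{proof}

A character $\chi$ of $Q$ is determined by the sets $A_j\subset F$ of those colours $c$ for which $\chi=-1$ on the reflections of type $j$ and colour $c$. The possible triples $A=(A_1,A_2,A_3)$ are those with all $|A_j|$ even and $d_1+d_2+d_3=0$, where $d_j=\sum_{c\in A_j}c$. Write $\chi_A$ for the character and $K_A\subset K$ for the full subcomplex on the corresponding facets.

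Put $\Gamma'=\ker\bar\psi$, so that $\Gamma/\Gamma'=B$.

\begin{lemma}\label{split}
One has $H_n(\Omega'/\Gamma')=\bigoplus_A\tilde H_{n-1}(K_A)$. The group $B$ permutes the summands. An element $b$ of the stabilizer $B_A$ acts on $\tilde H_{n-1}(K_A)$ by its natural action multiplied by $\chi_A(\eta(b))$.
\end{lemma}

\begin{proof}
The cubes of \ref{nerve} corresponding to $\sigma$ span the $W^3$-module induced from the sign character of the subgroup generated by $\sigma$. In the module of $\Gamma'$-coinvariants, the $\chi_A$-eigenspace of $Q$ has rank one if $\sigma\in K_A$, and it is zero otherwise. These eigenspaces form the augmented chain complex of $K_A$, graded by the number of vertices. Finally, $b$ is represented in $\Gamma$ by $pb$ with $\bar\psi(p)=\eta(b)$, and $p$ acts on the eigenspace by $\chi_A(\eta(b))$.
\end{proof}

We call $\chi_A(\eta(b))$ the \emph{twist}, and we call the $B_A$-invariant part of the summand the \emph{contribution} of $A$. Then $H_*(\M)$ is the sum of the contributions over the $B$-orbits of triples. These orbits are represented by
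\[
(\es,\es,\es),\quad(F,\es,\es),\quad(F,F,\es),\quad(F,F,F),\quad(I,I,\es),\quad(I,I,F),
\]
where $I=\{0,d\}$ is a pair, and by $A_j=\{0,d_j\}$ with $d_1,d_2,d_3$ distinct and nonzero. The first triple contributes $\kk$ in degree $0$.

All chain complexes below are augmented and graded by the number of vertices. We always pass to their $\{\pm1\}^3$-invariant parts. Denote by $t_j(f)\in B_0$ an element with $\theta=1$, $\tau_j=f$, $\tau_i=\tau_k=0$, chosen trivial on the factor $j$. Its twist is $(-1)^{\la d_{j-1},f\ra}$.

In a given frame of a given factor, let $e_c$ be the difference of the two vertices of colour $c$, and put $e_S=\bigwedge_{c\in S}e_c$ for $S\subset F$. This is a cycle, and it is invariant under $-1$ exactly when $|S|$ is even. In that case the element in (D3) multiplies it by $(-1)^{\la\tau',\sum S\ra}$.

\subsection{Triples made of one or two full sets}

\begin{lemma}\label{FF}
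The triple $(F,\es,\es)$ contributes nothing. The triple $(F,F,\es)$ contributes $\kk^4$ in degree $8$.
\end{lemma}

\begin{proof}
Since $A_3=\es$, the vertices of the factors $1$ and $2$ span boundaries of cross-polytopes. Filter the chain complex by the number of vertices in the third factor. The first page is concentrated in degree $|A_1|+|A_2|$. Before taking invariants, it has the basis
\[
\sigma_3\wedge e_{S_1}\wedge e_{S_2}.
\]
Here $\sigma_3$ is any simplex of $K_A$ in the third factor, $S_j\subset A_j$ is the set of colours of type $j$ missing from $\sigma_3$, and $e_{S_1},e_{S_2}$ lie in the factors $2$ and $1$, respectively. Invariance under $\{\pm1\}^3$ and all $t_3(f)$ requires $|S_1|$ and $|S_2|$ to be even and $\sum S_1=\sum S_2$.

For $(F,\es,\es)$ this leaves $e_F$ and the tetrahedra $\sigma_3$ in one frame. The group $B_0$ acts on $e_F$ by $\sgn\theta$. Each tetrahedron is preserved by an element of $R$ transposing two of its vertices, and this element extends to $B_0$. As the twist is trivial on $B_0$, there are no invariants.

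For $(F,F,\es)$ the numbers of vertices of $\sigma_3$ in the two frames are $(0,0)$, $(4,0)$, $(0,4)$, or $(2,2)$. By (D2) and \ref{faces}, these simplices form $1$, $2$, $2$, and $1$ orbits of $R$. An element of $B_0$ preserving $\sigma_3$ multiplies the generator by the sign of its permutation of the eight colours, which is $(\sgn\theta)^2=1$, and by the product of the signs that it attaches to the $e_c$. If $S_j=F$, the signs in $e_{S_j}$ have product $1$ by (D2). In the case $(2,2)$ we may assume that $\sigma_3$ has colours $\{0,d\}$ in both frames. After multiplication by some $t_3(f)$, our element then acts on the factors $1$ and $2$ through $R_d$, and the product of the signs is $1$ by (D4). Hence each of the six orbits gives one $B_0$-invariant.

The transposition $(12)$ has twist $1$. It interchanges the orbits $(4,0)$ with the orbits $(0,4)$. It fixes the other two invariants: it interchanges the cycles $e_{S_1},e_{S_2}$ of even degree, and in the case $(2,2)$ it acts on $\pm\sigma_3$ by two transpositions. So the rank is $2+2=4$.
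\end{proof}

\subsection{Triples containing pairs}

\begin{lemma}\label{II}
The triples $(I,I,\es)$ and $(I,I,F)$, $I=\{0,d\}$, contribute nothing.
\end{lemma}

\begin{proof}
By \ref{faces}, the part of $K_A$ in the third factor consists of two tetrahedra $\pm\Delta$ and four more edges. Its $\pm1$-invariant chain complex is the direct sum of the chain complex of $\Delta$ and the lines spanned by the cycles $\zeta_1,\zeta_2$, where $\zeta_j$ is $e_I$ in the frame of type $j$. The summands are graded by sets of colours, so they split the complex of $K_A$ into three parts. The element $t=t_1(d)$ has twist $1$. We show that the $t$-invariants of the parts corresponding to $\Delta$ and $\zeta_1$ are acyclic. The part corresponding to $\zeta_2$ is treated in the same way with $t_2(d)$.

The augmented chain complex of a nonempty face of $\Delta$ is acyclic. Hence the first part is quasi-isomorphic to its quotient spanned by the simplices $(\sigma_1,\sigma_2,\es)$ that use all four colours of types $1$ and $2$. Such a $\sigma_2$ consists of two roots of type $1$ and some of their two common neighbours. Choose the sign of $t$ in the second factor so that it fixes the sum of these two roots, as (D4) allows. Then $t$ transposes the two roots and fixes the neighbours. So $t=-1$ on the quotient.

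In the second part, $\sigma_2$ has vertices of type $3$ only, and $t\zeta_1=-\zeta_1$. If $A_3=\es$, then $t=-1$ on this part. If $A_3=F$, filter by $|\sigma_1|$. The first page has generators $\zeta_1\wedge\sigma_1\wedge e_S$, where $S$ is the set of colours of type $3$ missing from $\sigma_1$ and $e_S$ lies in the second factor. Invariance under $-1$ and $t$ means that $S$ is a pair not parallel to $I$. Then $\sigma_1$ has two vertices of type $3$, and exactly one of their common neighbours has its colour in $I$. The differential of the first page deletes this neighbour, and it cancels all generators.
\end{proof}

For the remaining two triples we use inclusion and exclusion. Given $I_j\subset A_j$, let $\Ch_i(I_{i+1},I_{i-1})$ be the quotient of the chain complex of the $i$-th factor of $K_A$ spanned by the simplices whose colours include $I_{i+1}$ and $I_{i-1}$. Let $\ori(I_\bullet)$ be the top exterior power of the free module on $I_1\sqcup I_2\sqcup I_3$. Then the complex of $K_A$ is equivariantly quasi-isomorphic to the total complex
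\begin{equation}\label{total}
\bigoplus_{I_j\subset A_j}\ \ori(I_\bullet)\otimes\bigotimes_i\Ch_i(I_{i+1},I_{i-1}),
\end{equation}
with degrees lowered by $\sum|I_j|$ and with the \v Cech differential enlarging the sets $I_j$. Indeed, for a fixed triple of simplices the \v Cech complex is the augmented cochain complex of the simplex on the repeated colours. It is acyclic unless no colour is repeated.

\begin{lemma}\label{III}
The triple $A_j=\{0,d_j\}$ with distinct nonzero $d_j$ contributes nothing.
\end{lemma}

\begin{proof}
In each factor, the edges joining different frames form an octagon, and the triangles are the triples of its consecutive vertices. The result is an annulus, on which $-1$ acts as a half-turn. The links of the vertices and of the boundary edges are contractible. Hence the homology of $\Ch_i(I,J)$ is $\kk$ in degree $2$ if $I=J=\es$; it is $\kk$ in degree $3$ if $(|I|,|J|)$ is $(1,1)$, $(2,1)$, or $(1,2)$; and it is zero otherwise. The maps from $(1,1)$ to $(2,1)$ and to $(1,2)$ are isomorphisms.

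So the nonzero terms of \eqref{total} have $(|I_1|,|I_2|,|I_3|)$ equal to $(0,0,0)$ or $(1,1,1)$, in degree $6$, or to a permutation of $(2,1,1)$, in degree $5$. Take the invariants of the three elements $t_j(d_j)$, each of which has twist $-1$.

On the term $(0,0,0)$, the element $t_1(d_1)$ reverses two annuli, so it acts by $-1$. The eight terms $(1,1,1)$ are permuted simply transitively and give one invariant. On a term $(2,1,1)$, the element $t_1(d_1)$ reverses two triangles and $\ori(I_\bullet)$, so it acts by $+1$. Thus there are three invariants in degree $5$. Each term in degree $5$ receives two equal contributions from the invariant in degree $6$, so all components of the differential are $\pm2$. Finally, $B_A$ contains an element of order $3$ permuting the types cyclically. On its invariants the differential is an isomorphism $\kk\to\kk$.
\end{proof}

\subsection{The full triple}

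\begin{lemma}\label{FFF}
The triple $(F,F,F)$ contributes $\kk$ in degree $9$.
\end{lemma}

\begin{proof}
Let $Y(I,J)\subset P/\{\pm1\}$ be the image of the faces with colours $I$ in $\Phi$ and $J$ in $\Phi'$, so that $Y(\es,\es)=P/\{\pm1\}$. Up to the orientation character of $P$, the complex $\Ch_i(I,J)$ is the cellular complex computing $H_c^{5-*}(Y(I,J))$. An element $b_0\rho\in B$ acts on the orientation of $P^3$ by $\sgn\theta\sgn\rho$, and its twist is $\sgn\rho$. We therefore read \eqref{total} as a complex of compactly supported cochains, and we must show that the part of its cohomology on which $B$ acts by $\sgn\theta$ is $\kk$ in degree $15-9=6$.

In the coordinates \eqref{cone}, the set $\alpha=\alpha'=0$ modulo $\pm1$ is $\Sigma=\R\mathrm P^3$. It contains the set $\Pi\cong F$ of the four coloured ideal vertices. The groups $H_c^*(Y(I,J))$ are as follows.
\begin{itemize}
\item The space $Y(\es,\es)$ is a compact cone with six ideal vertices removed. It gives $\kk^6/\kk$ in degree $1$.
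\item If $I\ne\es$, then $Y(I,\es)=(\Sigma_I\times[0,\infty))\smallsetminus(\Pi\times0)$ for a compact polyhedron $\Sigma_I\subset\Sigma$ containing $\Pi$. It gives $\kk^\Pi$ in degree $1$, compatibly with changes of $I$. The same holds for $Y(\es,J)$.
\item If $I,J\ne\es$, then $Y(I,J)$ is empty or is a single face, by \ref{faces}. If $I+J\ne F$, it gives $\kk^{F\smallsetminus(I+J)}/\kk$ in degree $1$. If $I+J=F$, it is empty unless $\{|I|,|J|\}=\{1,4\}$, in which case it is a point.
\end{itemize}

Every triple of ideal vertices, one from each factor and taken modulo $\pm1$, is fixed by an element of $B_0$ with $\theta$ odd. Indeed, $n$ and $n'$ are always fixed. For vertices of colours $c_1,c_2,c_3$, take an odd $\theta$ fixing $c_1+c_2+c_3$ and solve the equations $\tau_j+\tau_k=c_i+\theta c_i$. Consequently, a quotient of a permutation module on such triples has no $\sgn\theta$ part. Call such quotients \emph{negligible}.

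Filter \eqref{total} by the number $r$ of nonempty sets $I_j$.

\smallskip\emph{Case 1}: $r=0$ or $1$. For $r=0$ we get a negligible module in degree $3$. For $r=1$ the cohomology of the three factors does not depend on the nonempty set $I_j$. The \v Cech complex in $I_j$ then contributes the trivial module in degree $1$, and we get negligible modules in degree $4$.

\smallskip\emph{Case 2}: $r=2$, say $I_3=\es$. The factors $1$ and $2$ give $\kk^\Pi\otimes\kk^\Pi$ in degree $2$. The third factor gives the double \v Cech complex of two closed coverings of $\Sigma\smallsetminus\Pi$, shifted by $2$. The group $H_c^1(\Sigma\smallsetminus\Pi)=\kk^\Pi/\kk$ yields a negligible module in degree $5$. The only other nonzero group is $H^3_c(\Sigma\smallsetminus\Pi)=\kk$, on which $B_0$ acts by $\sgn\theta$. As $B_0$ is transitive on $\Pi\times\Pi$, this yields one class, in degree $7$, with the required character of $B_0$. The transposition $(12)$ reverses the orientation of $\Sigma$, interchanges two classes of degree $1$, and interchanges the two \v Cech indices. So it acts on this class by $(-1)^3$, and nothing remains.

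\smallskip\emph{Case 3}: $r=3$. All nonzero terms have degree at most $9$, and those with some $|I_j|=3$ vanish. If $I_j=F$, we may assume that $I_i=I_k=\{0\}$; the term is then the two-dimensional irreducible representation of $\GL(F)$, which has no sign part. If $I_j$ is a pair with sum $d$ and the term is nonzero, then $t_j(d)$ reverses $\ori(I_\bullet)$ and interchanges the two ideal vertices in each of the factors $i$ and $k$. So it acts by $-1$, although $\theta=1$.

There remains the orbit of $I_1=I_2=I_3=\{0\}$. Its stabilizer modulo signs is $\GL(F)\times S_3$, and the term is $\ori(I_\bullet)\otimes(\kk^3/\kk)^{\otimes3}$, in degree $6$. The sign character of $\GL(F)$ occurs once in this tensor cube, and it lies in the symmetric cube. A transposition in $S_3$ reverses $\ori(I_\bullet)$ and interchanges two classes of degree $1$, so it acts on this line by $+1$. This is the only surviving class.
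\end{proof}

\subsection{The result}
Let $\Gamma''$ be the kernel of the epimorphism $(\theta,\rho)\colon\Gamma\to\GL(F)\times S_3$.

\begin{theorem}\label{homology}
The groups $H_n(\M;\kk)$ are $\kk$, $\kk^4$, $\kk$ for $n=0$, $8$, $9$, respectively, and zero otherwise. Moreover, $H_n(\Omega'/\Gamma'';\kk)=0$ for $n=1,2,3$.
\end{theorem}

\begin{proof}
The first statement follows from \ref{torelli} and the lemmas of this section. For the second, note that $\Gamma''$ contains $\Gamma'$ and $\{\pm1\}^3$. So it suffices to see that the $\{\pm1\}^3$-invariant homology of each triple $A\ne(\es,\es,\es)$ lies in degrees $\ge4$. If $A_3=\es$, the filtration used in \ref{FF} places it in degree $|A_1|+|A_2|\ge4$. The proofs of \ref{II}, \ref{III}, and \ref{FFF} give the lower bounds $4$, $5$, and $6$ for the other three orbits.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The space of real surfaces}

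\begin{lemma}\label{contractible}
The space $\Omega_{12}/\Gamma_{12}$ is contractible.
\end{lemma}

\begin{proof}
Let $B_0'\subset R^2$ be the group of pairs acting in the same way on the colours of type $3$, and let $B'=B_0'\rtimes\la(12)\ra$. Reflections in the third factor can give arbitrary values to the first two components of $\psi$. So, by \ref{Gamma}, the group $\Gamma_{12}$ consists of the elements $pb_0\rho\in W^2\rtimes B'$ such that the number of reflections of type $3$ in $p$ has the parity of $\rho$.

Let $Y$ be the core of $P^2\cap\Omega_{12}$, and let $Z\subset Y$ be the part lying in the facets of type $3$. The quotient of $\Omega_{12}$ by $\Gamma_{12}\cap W^2$ retracts equivariantly onto the double of $Y$ along $Z$. The elements with $\rho$ odd interchange the two halves. Hence $\Omega_{12}/\Gamma_{12}$ is homotopy equivalent to the pushout of
\[
Y/B_0'\ \supset\ Z/B_0'\ \longrightarrow\ Z/B'.
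\]
The first space is a cone. It remains to show that the other two are contractible.

The set $Z$ is the barycentric neighbourhood of the full subcomplex of the nerve spanned by the facets of type $3$, and it retracts equivariantly onto this subcomplex. The latter is the set of pairs $(x,x')\in\R^4\times\R^4$ with disjoint supports and total $\ell^1$-norm $1$. The group $B_0'$ acts by independent even sign changes and by simultaneous permutations of coordinates, and $(12)$ interchanges $x$ and $x'$.

Put $\xi_a=|x_a|-|x_a'|$. The quotient by the sign changes is the sphere $\sum|\xi_a|=1$ with two additional tetrahedra, attached along the boundaries of its faces $\xi\ge0$ and $\xi\le0$. After division by the permutations, each additional tetrahedron becomes a $3$-simplex attached along one facet, and it can be collapsed. What is left is the set of rays in the convex cone $\xi_1\ge\dots\ge\xi_4$. It contracts linearly to the ray $(1,1,-1,-1)$, since the opposite ray is not in the cone. The transposition acts by $\xi\mapsto(-\xi_4,-\xi_3,-\xi_2,-\xi_1)$ and interchanges the two $3$-simplices, so the whole contraction can be made equivariant. Thus both $Z/B_0'$ and $Z/B'$ are contractible.
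\end{proof}

\subsection{The fundamental group}
Let $\gamma=(123)\in S_3$, and write $\omega$ for $(\omega,\omega,\omega)\in B_0$. These are commuting elements of order $3$ in $\Gamma$.

\begin{lemma}\label{pi1}
The space $\Omega/\Gamma$ is simply connected.
\end{lemma}

\begin{proof}
Let $\hat W$ be the right-angled Coxeter group generated by the vertices of $K$, two of them commuting when they span an edge. By \ref{nerve}, the universal covering of $\Omega'$ is glued from copies of $P^\circ$ indexed by $\hat W$. The lifts of the elements of $\Gamma$ form the group
\[
\hat\Gamma=\{pb\in\hat W\rtimes B:\bar\psi(p)=\eta(b)\}.
\]
The walls of the second kind have codimension $3$, so the preimage of $\Omega$ is connected and simply connected. By Armstrong's theorem \cite{Ar}, $\pi_1(\Omega/\Gamma)=\hat\Gamma/\mathcal N$, where $\mathcal N$ is generated by the elements with a fixed point over $\Omega$.

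A wall of the second kind confines each of the three coordinates to a hyperplane, and this hyperplane is not a mirror of $W$. So an element belongs to $\mathcal N$ as soon as one coordinate of its fixed points fills an open subset of $H$ or of a mirror of $W$.

This applies to the three generators of $\{\pm1\}^3$. It also applies to any product of four generators of $\hat W$ with the same type $j$ and distinct colours, and to all its $\hat W$-conjugates: these lie in $\ker\psi\subset\hat\Gamma$ and leave the $j$-th coordinate free. Modulo these products, generators of the same type and colour become equal, all generators commute, and $\hat W$ becomes $(\Z/2\oplus F)^3$. Thus $\ker\psi\subset\mathcal N$.

The quotient of $\hat\Gamma$ by $\ker\psi$ and $\{\pm1\}^3$ has a normal series with factors $F$, $F^3$, and $\GL(F)\times S_3$. The elements $\gamma$ and $\gamma\omega$ fix the points $(x,x,x)$ and $(x,\omega x,\omega^2x)$, respectively, for $x$ interior to $P$. Hence $\gamma,\omega\in\mathcal N$. Since $\omega-1$ is invertible on $F$ and on $F^3$, the group $\mathcal N$ contains the kernel of $(\sgn\theta,\sgn\rho)\colon\hat\Gamma\to\{\pm1\}^2$.

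It remains to find elements of $\mathcal N$ with $\rho=(12)$ and either value of $\sgn\theta$. Fix $d\ne0$ and let $\theta$ be either of the two elements of $\GL(F)$ fixing $d$. Take $b=(w_1,w_2,w_3)\rho$ with this $\theta$, with $\tau_1=\tau_2=0$ and $\tau_3=d$, and with $w_1=\iota w_2^{-1}\iota$. Let $x_3$ be the centre of a face of $P$ with colours $\{0,d\}$ in both frames. By \ref{faces}, the sign of $w_3$ can be chosen so that $w_3\iota x_3=x_3$. Then $b$ fixes all points $(x,w_2\iota x,x_3)$.

Let $x$ run over the interior of a facet of type $3$ and colour $0$. The second coordinate then lies in a facet of type $3$ and colour $d$, so these points belong to $P^\circ$. They lie on facets of types $1,2,3$ with colours $d,0,0$, respectively. The product $p$ of the three corresponding generators fixes them and satisfies $\bar\psi(p)=\eta(b)$. Hence $pb\in\mathcal N$.
\end{proof}

\subsection{Torsion}

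\begin{lemma}\label{torsion}
One has $H^3(\Omega/\Gamma;\Z/3)\ne0$.
\end{lemma}

\begin{proof}
The coefficients are $\Z/3$ unless indicated otherwise. The finite subgroups of $\Gamma''$ are $2$-groups, so \ref{homology} gives
\[
H^2_\Gamma(\Omega')=H^2(\GL(F)\times S_3)=0.
\]
The groups $H^n(\Omega',\Omega)$ vanish for $n<3$, and a class in $H^3(\Omega',\Omega)$ is determined by its values on small discs normal to the walls at generic points. By \ref{walls}, each such disc is reversed by an element of $\Gamma$. Hence $H^3_\Gamma(\Omega',\Omega)=0$, and so $H^2_\Gamma(\Omega)=0$.

Let $\mathcal H^1$ be the sheaf on $\Omega/\Gamma$ with stalks $H^1(\Gamma_x)$. In the Leray spectral sequence converging to $H^*_\Gamma(\Omega)$, the differential
\[
d_2\colon H^1(\Omega/\Gamma;\mathcal H^1)\to H^3(\Omega/\Gamma)
\]
must then be injective. We show that its source is nonzero.

For $x\in\Omega$, the group $\Gamma_x$ is a quotient of the normalizer of $G$ in the finite isometry group of the $K3$-surface. An isometry of order $3$ commuting with $G$ would be symplectic, and $G$ would act freely on its six fixed points, which is impossible. So a Sylow $3$-subgroup of the normalizer embeds in $\operatorname{Aut}G=S_3$, and those of $\Gamma_x$ have order at most $3$. It follows that the support of $\mathcal H^1$ is the disjoint union of the closed sets $\Omega^T/N_\Gamma(T)$, where $T$ runs over the conjugacy classes of subgroups of order $3$. For $T\subset\Gamma_x$, the stalk $H^1(\Gamma_x)$ is the part of $T^\vee=\Hom(T,\Z/3)$ invariant under $N_{\Gamma_x}(T)$. The group $\bar N=N_\Gamma(T)/T$ acts on $\Omega^T$ with stabilizers of order prime to $3$. Hence $H^1_{\bar N}(\Omega^T;T^\vee)$ is a direct summand of $H^1(\Omega/\Gamma;\mathcal H^1)$.

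Take $T=\la\gamma\omega\ra$. Then $\HH^T=\{(x,\omega x,\omega^2x)\}\cong H$. A wall of the first kind forces $x$ to be orthogonal to roots of both classes $u$ and $u'$. A wall of the second kind forces it to be orthogonal to unit vectors of three distinct classes in $F$. So all walls meet $\HH^T$ in codimension at least $2$, and $\Omega^T$ is nonempty and connected. Therefore $H^1(\bar N;T^\vee)$ embeds in $H^1_{\bar N}(\Omega^T;T^\vee)$.

The normalizer of the image of $T$ in $\GL(F)\times S_3$, divided by this image, is a group $S_3$ which acts on $T^\vee$ by the sign. We obtain a homomorphism $\bar N\to S_3$ that takes $\omega$ to a $3$-cycle. A generator of $H^1(S_3;T^\vee)=\Z/3$ restricts nontrivially to the subgroup of order $3$. So its pull-back to $\bar N$ is nonzero.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{main}]
In view of \ref{torelli}, statements (1) and (3) are Lemmas \ref{contractible} and \ref{torsion}, and $\M$ is simply connected by \ref{pi1}. By \ref{homology} and the Hurewicz theorem localized away from $6$, the map $\pi_n(\M)\otimes\kk\to H_n(\M;\kk)$ is bijective for $n=8$ and surjective for $n=9$. So $H_8(\M;\kk)=\kk^4$ and $H_9(\M;\kk)=\kk$ have bases represented by spheres. The wedge of these spheres gives the map required in (2).
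\end{proof}

\begin{remark}
The theorem determines the rational homotopy groups of $\M$: the homotopy Lie algebra is free on four generators of degree $7$ and one of degree $8$. In particular, $\pi_n(\M)$ is infinite for infinitely many $n$. We have not determined the integral homotopy type of $\M$. Apart from statement (3), its $2$- and $3$-primary torsion remains open, and Lemma \ref{second} cannot be used at these primes.
\end{remark}

\end{document}
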